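\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Det}{\operatorname{Det}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}

\title{Determinantal formulas for cylindric dual Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Jacobi--Trudi-type formulas for skew dual Grothendieck polynomials from the plane to the cylinder. The formulas hold for all cylindric skew shapes, with row and column parameters and with flags. We also obtain cylindric ribbon formulas of Hamel--Goulden type, and relate the cylindric polynomials to the quantum $K$-theory of Grassmannians.
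\end{abstract}

\maketitle

\section{Introduction}

The \emph{dual Grothendieck polynomials} of Lam and Pylyavskyy \cite{LP}, refined in \cite{GGL}, are generating functions of reverse plane partitions. Their dual Jacobi--Trudi formula for skew shapes was conjectured by Grinberg and proved by Amanov and Yeliussizov \cite{AY} and by Kim \cite{Kim1}. It now has versions with complete symmetric functions \cite{AY,Iwao,Kim2,MS}, with flags \cite{Kim2}, with a second family of parameters \cite{HJKSS}, and for ribbon decompositions \cite{AdY1,AdY2}.

All these formulas concern shapes in the plane. For Schur functions, the Jacobi--Trudi identity persists on a cylinder by the work of Gessel and Krattenthaler \cite{GK}, and the cylindric Schur functions encode the quantum cohomology of Grassmannians \cite{Pos}. We show that the formulas for dual Grothendieck polynomials persist as well. Here is the simplest form of our result; the definitions are in Sec.~\ref{prelim}.

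\begin{theorem}[Cylindric dual Jacobi--Trudi formula]\label{main}
Let $\lambda/\mu$ be a cylindric skew shape with $k$ rows and $m$ columns in a period. Let $n=k+m$ and $t_{i+k}=t_i$. Then
\[
g_{\lambda/\mu}(\bt;\bx)=\sum_{\substack{\kappa\in\Z^m\\ \kappa_1+\dots+\kappa_m=0}}
\det\Big[e_{\lambda'_i-i-\mu'_j+j+n\kappa_i}\big(t_{\mu'_j+1},\dots,t_{\lambda'_i+k\kappa_i-1},\bx\big)\Big]_{1\le i,j\le m},
\]
where the list of $t$'s is empty if its first index exceeds its last. In particular, $g_{\lambda/\mu}(\bt;\bx)$ is symmetric in $\bx$.
\end{theorem}

An ordinary skew shape inside a $k\times m$ rectangle is a cylindric shape for which only $\kappa=0$ contributes. This case is the main theorem of \cite{AY} in its refined form. The case $\bt=0$ is the formula of Gessel and Krattenthaler.

We deduce Theorem~\ref{main} from Theorem~\ref{refined}, which has four families of parameters, allows flags, and allows the entries to increase by a fixed amount $d$ after one turn around the cylinder. It contains the planar formulas of \cite{Kim2,HJKSS} for weakly increasing flags. When $d=0$, it includes an explicit correction factor which is invisible in the plane. We then give a formula for every periodic cutting strip (Theorem~\ref{ribbon}). We also show that the coefficients of $g_{\lambda/\mu}(\mathbf 1;\bx)$ include all structure constants of the quantum $K$-theory of the Grassmannian (Theorem~\ref{qk}).

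The proofs in \cite{AY,Kim1,Kim2} start from an extreme row or column, and a shape which winds around the cylinder has neither. For $d>0$ the flags supply a starting place, and we adapt the recursive method of Wachs \cite{Wachs}, used for reverse plane partitions in \cite{Kim2,HJKSS}. For $d=0$ we instead apply one cyclic row operation to all rows at once. Its determinant is the correction factor.

We note that sums of determinants over winding numbers also occur in the transition probabilities of exclusion processes on a ring \cite{PP,BL,Liao}. Gorbounov, Korff and Mihalcea \cite{GKM} study a related family of cylindric Grothendieck polynomials, and its connection with quantum $K$-theory, through five-vertex models.

\section{Preliminaries}\label{prelim}

Fix $k,m\ge1$ and put $n=k+m$. A \emph{cylindric partition} is a weakly decreasing integer sequence $\lambda=(\lambda_i)_{i\in\Z}$ with $\lambda_{i+k}=\lambda_i-m$. Its diagram $\{(i,c):c\le\lambda_i\}$, drawn in English notation, is invariant under $\tau(i,c)=(i+k,c-m)$. The conjugate $\lambda'_c=\max\{i:\lambda_i\ge c\}$ is a cylindric partition with $k$ and $m$ exchanged. For $\mu\subseteq\lambda$, the \emph{cylindric skew shape} $\lambda/\mu$ consists of the cells $(i,c)$ with $\mu_i<c\le\lambda_i$. Products over its cells are taken modulo $\tau$. A \emph{reverse plane partition} (RPP) is a filling by integers which weakly increase along rows and down columns.

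\begin{definition}
Let $t_{i+k}=t_i$. The \emph{cylindric dual Grothendieck polynomial} is
\[
g_{\lambda/\mu}(\bt;\bx)=\sum_T\prod_{s\ge1}x_s^{\mathrm{col}_s(T)}\prod_{i=1}^k t_i^{\mathrm{eq}_i(T)},
\]
summed over the $\tau$-invariant RPPs $T$ of shape $\lambda/\mu$ with positive entries. Here $\mathrm{col}_s(T)$ counts the columns among $1,\dots,m$ which contain $s$, and $\mathrm{eq}_i(T)$ counts the cells of row $i$ whose entry is repeated in the next cell down.
\end{definition}

\begin{example}\label{crown}
Let $k=m=2$, $(\lambda_1,\lambda_2)=(3,2)$ and $(\mu_1,\mu_2)=(1,0)$. The shape is a closed ribbon with four cells. Theorem~\ref{main} gives
\[
g_{\lambda/\mu}=e_2(t_1,\bx)\,e_2(t_2,\bx)-2e_4(t_1,t_2,\bx).
\]
\end{example}

A matrix $H=(H_{ij})_{i,j\in\Z}$ is \emph{$k$-periodic} if $H_{i+k,j+k}=H_{ij}$. If also $H_{ij}=0$ for large $i-j$, we define the Laurent series
\begin{equation}\label{det}
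\Det H:=\det\Big[\sum_{\kappa\in\Z}q^\kappa H_{i,j+\kappa k}\Big]_{1\le i,j\le k}
=\sum_w\operatorname{sgn}(w)\,q^{\fl(w)}\prod_{i=1}^kH_{i,w(i)}.
\end{equation}
The sum is over bijections $w$ of $\Z$ with $w(i+k)=w(i)+k$. The sign is that of the induced permutation of $\Z/k\Z$, and the \emph{flux} is $\fl(w)=\frac1k\sum_{i=1}^k(w(i)-i)$. The series $\Det H$ is alternating and multilinear in any $k$ consecutive rows. For every $p\in\Z$,
\begin{equation}\label{flux}
\fl(w)=\#\{i: i\le p<w(i)\}-\#\{i: w(i)\le p<i\}.
\end{equation}
Indeed, the right side is independent of $p$ since $w$ is a bijection, and its sum over $k$ consecutive $p$ is $k\fl(w)$.

Fix $\mu$. For a cylindric partition $\nu$, we say that $H$ has \emph{type $\nu$} if $H_{ij}=0$ whenever $\nu_i-i<\mu_j-j$.

\begin{lemma}\label{cuts}
Let $H$ be $k$-periodic of type $\nu$.

(i) If $\nu\not\supseteq\mu$, then $\Det H$ contains only positive powers of $q$.

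(ii) If $\nu_i=\mu_i$, then every $w$ contributing to $[q^0]\Det H$ fixes $i$.

(iii) If there is an $i$ such that $H_{i'j}=0$ for all $i'\le i\le j$, then $[q^0]\Det H=0$.
\end{lemma}

\begin{proof}
Suppose $\nu_i\le\mu_i$. Then $H_{i'j}=0$ for $i'\ge i\ge j$, except possibly at $(i,i)$ when $\nu_i=\mu_i$. For a contributing $w$, the second set in \eqref{flux} is therefore empty at $p=i-1$ and at $p=i$. So $\fl(w)\ge0$, and $\fl(w)=0$ forces $w(i)=i$. This gives (i) and (ii). In (iii), take $p=i-1$. The first set is empty and the second contains $i$, so $\fl(w)<0$.
\end{proof}

For a formal difference of finite sums of variables, define $h_r$ and $e_r$ by
\[
\sum_r h_r\Big[\sum u_i-\sum v_j\Big]z^r=\frac{\prod(1-v_jz)}{\prod(1-u_iz)},\qquad e_r[W]=(-1)^rh_r[-W].
\]

\section{Proof of Theorem~\ref{main}}

\subsection{Refined version}
Take parameters $\alpha_c=\alpha_{c+m}$ and $\beta_i=\beta_{i+k}$, and put
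\[
Q(z)=\prod_{c=1}^m(z-\alpha_c)\prod_{i=1}^k(z-\beta_i).
\]
Fix a \emph{shift} $d\ge0$ and variables $x_s=x_{s+d}$, $y_s=y_{s+d}$ for $s\in\Z$. (There is no condition when $d=0$.) \emph{Row flags} are weakly increasing integer sequences $a,b$ with $a_{i+k}=a_i+d$ and $b_{i+k}=b_i+d$. For $d=0$ they are constant.

\begin{definition}\label{weight}
Let $g^{a,b}_{\lambda/\mu}=\sum_T\wt(T)$, summed over the RPPs $T$ of shape $\lambda/\mu$ with
\[
T(i+k,c-m)=T(i,c)+d,\qquad a_i<T(i,c)\le b_i.
\]
The weight $\wt(T)$ is the product of $u-v$ over the cells modulo $\tau$, where a cell $(i,c)$ with entry $s$ has
\[
u=\begin{cases}\beta_{i-1}&\text{if $(i-1,c)$ has entry $s$},\\ x_s&\text{otherwise},\end{cases}
\qquad
v=\begin{cases}\alpha_c&\text{if $(i,c+1)$ has entry $s$},\\ y_s&\text{otherwise}.\end{cases}
\]
We set $g^{a,b}_{\lambda/\mu}=0$ if $\mu\not\subseteq\lambda$.
\end{definition}

For $y=0$ and planar shapes, expanding the product gives the marked RPPs of \cite{HJKSS}. For $y=\alpha=0$ and $\beta=\bt$, we get the weight in $g_{\lambda/\mu}(\bt;\bx)$.

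Let $A_c,B_i$ be formal sums with $A_0=B_0=0$, $A_c-A_{c-1}=\alpha_c$ and $B_i-B_{i-1}=\beta_i$. Put $Z_{(s',s]}=\sum_{s'<r\le s}(x_r-y_r)$, which is $0$ if $s\le s'$.

\begin{theorem}\label{refined}
For all cylindric partitions $\lambda,\mu$, all $d\ge0$ and all row flags $a,b$,
\[
g^{a,b}_{\lambda/\mu}=[q^0]\;C(q)\,\Det H,
\]
where
\[
H_{ij}=h_{\lambda_i-i-\mu_j+j}\big[Z_{(a_j,b_i]}+B_{i-1}-B_{j-1}-A_{\lambda_i-1}+A_{\mu_j}\big]
\]
and
\[
C(q)=\prod_{a_1<s\le b_1}\big(1-qQ(x_s)\big)\quad\text{if }d=0,\qquad C(q)=1\quad\text{if }d>0.
\]
\end{theorem}

The matrix $H$ is $k$-periodic of type $\lambda$. By Lemma~\ref{cuts}(i), we may assume $\mu\subseteq\lambda$.

\begin{remark}\label{planar}
Let $\mu\subseteq\lambda\subseteq(m^k)$ be ordinary partitions, extended periodically. The translates of $\lambda/\mu$ share no row or column, and $H_{ij}=0$ for $i>k\ge j$. By \eqref{flux}, the right side is then $\det[H_{ij}]_{1\le i,j\le k}$. Any weakly increasing flags on the rows $1,\dots,k$ extend periodically when $d$ is large. This recovers the planar flagged formula.
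\end{remark}

\subsection{Proof overview}
We write the rows of $H$ as residues of rational functions, so that row operations become identities between linear factors. For $d>0$, we remove cells from a suitable part of one column. For $d=0$, we remove all cells with the largest entry, first along the rim and then in the interior. Finally, we transpose.

\subsection{Weights and rows}
We first restate the weight in a form suited to transposition. In the next lemma, if $d>0$, then $s$ runs over $d$ consecutive values and each $\theta$ is finite. If $d=0$, then $s$ runs over all values and everything is counted modulo $\tau$.

\begin{lemma}\label{levels}
The weight of $T$ is the product, over its level sets $\theta=T^{-1}(s)$, of the following factors:
\begin{itemize}
\item $x_s-\alpha_c$ for each $c$ such that columns $c,c+1$ of $\theta$ have cells in a common row;
\item $\beta_i-y_s$ for each $i$ such that rows $i,i+1$ of $\theta$ have cells in a common column;
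\item $\beta_i-\alpha_c$ for each $2\times2$ square in $\theta$ with top left cell $(i,c)$;
\item $x_s-y_s$, repeated so that the total number of factors is $|\theta|$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\theta$ is a skew shape. Its cells with a right neighbor and no upper neighbor are the top cells of the columns $c$ in the first item. Those with an upper neighbor and no right neighbor are the last cells of the rows $i+1$ in the second. Those with both are the bottom left cells of the squares.
\end{proof}

Define rational functions $f_{i,c}(z)$, for $i,c\in\Z$, by
\[
f_{1,1}=1,\qquad f_{i,c+1}=(z-\alpha_c)f_{i,c},\qquad f_{i,c}=(z-\beta_i)f_{i+1,c}.
\]
Then $\deg f_{i,c}=c-i$ and $f_{i+k,c-m}=f_{i,c}/Q$. For a rational function $f$, let $[f]_s$ be the row whose $j$-th entry is the coefficient of $z^{-1}$ in the expansion at infinity of
\[
\frac{f}{f_{j,\mu_j+1}}\prod_{a_j<r\le s}\frac{z-y_r}{z-x_r}.
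\]
If $f$ is a ratio of monic polynomials, this entry is $0$ when $\deg f<\mu_j-j$, and is $1$ when $\deg f=\mu_j-j$. Put $F_{i,c,s}=[f_{i,c}]_s$. Row $i$ of $H$ is $F_{i,\lambda_i,b_i}$. The entry $F_{i,c,s}(j)$ comes from a polynomial when $i\le j$, $c>\mu_j$ and $s\le a_j$, so
\begin{equation}\label{zero}
F_{i,c,s}(j)=0\qquad\text{if } i\le j,\quad c>\mu_j,\quad s\le a_j.
\end{equation}

Let $K_{i,c,s}$ be the row which agrees with $[f_{i,c}/(z-x_s)]_{s-1}$ in the columns $j$ with $a_j<s$, and is zero in the other columns.

\begin{lemma}\label{relations}
The first identity below always holds. The other two hold if $c>\mu_i$ and $s>a_i$.
\begin{align}
F_{i,c,s}&=F_{i,c,s-1}+(x_s-y_s)K_{i,c,s},\label{r1}\\
K_{i,c+1,s}&=F_{i,c,s-1}+(x_s-\alpha_c)K_{i,c,s},\label{r2}\\
K_{i-1,c,s}&=F_{i,c,s-1}+(x_s-\beta_{i-1})K_{i,c,s}.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
In a column with $a_j<s$, these follow from $z-u=(z-x_s)+(x_s-u)$ for $u=y_s,\alpha_c,\beta_{i-1}$. In a column with $a_j\ge s$, identity \eqref{r1} is trivial. For the other two, $a_j\ge s>a_i$ gives $j>i$ and $c>\mu_j$, so all terms vanish by \eqref{zero}.
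\end{proof}

\subsection{Positive shift}
Let $d>0$. We prove a more general statement. Take any $k$-periodic sequence of parameters $v_i$. Let $W(\lambda,b,v)$ be the sum in Definition~\ref{weight} with one change: if the last cell of row $i$ has entry $b_i$, it uses $v_i$ in place of $y_{b_i}$. Let $R$ be the matrix with rows
\[
R_i=F_{i,\lambda_i,b_i-1}+(x_{b_i}-v_i)K_{i,\lambda_i,b_i}.
\]
It is $k$-periodic of type $\lambda$. We claim that
\begin{equation}\label{claim}
W(\lambda,b,v)=[q^0]\Det R.
\end{equation}
By \eqref{r1}, the choice $v_i=y_{b_i}$ gives Theorem~\ref{refined}.

If row $i$ of $\lambda/\mu$ is empty, then $R_i(i)=1$. By Lemma~\ref{cuts}(ii), neither side of \eqref{claim} then depends on $b_i$ or $v_i$. In particular, both sides are $1$ if $\lambda=\mu$. If some nonempty row $i$ has $b_i\le a_i$, the left side is $0$. So is the right side, by \eqref{zero} and Lemma~\ref{cuts}(iii). In all remaining cases $\sum_{i=1}^k(\lambda_i+b_i)$ is bounded below in terms of $\mu,a,d$, and we use induction on this sum.

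Since $d>0$ and $m>0$, there are rows $r\le r'$ and integers $c,s$ such that
\[
(\lambda_i,b_i)=(c,s)\ \text{ for } r\le i\le r',\qquad b_{r-1}<s,\qquad \lambda_{r'+1}<c.
\]
To find them, start at a row $r_0$ with $b_{r_0-1}<b_{r_0}$. Take the first $r'\ge r_0$ with $\lambda_{r'+1}<\lambda_{r'}$, and then the last $r\le r'$ with $b_{r-1}<b_r$. This block has at most $k$ rows. Every change made below is repeated periodically.

If row $r$ is empty, we lower $b_r$ by one and apply induction. Otherwise all rows of the block are nonempty, so $c>\mu_i$ and $s>a_i$ throughout the block. Write $F_i=F_{i,c,s-1}$ and $K_i=K_{i,c,s}$. By definition and by \eqref{r3},
\[
R_i=F_i+(x_s-v_i)K_i,\qquad\text{and}\qquad R_i=K_{i-1}+(\beta_{i-1}-v_i)K_i\ \text{ for } i>r.
\]
Expand the rows from the top. Use the first expression until some $K_p$ is chosen, and the second afterwards. This gives
\begin{equation}\label{block}
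R_r\wedge\dots\wedge R_{r'}=\sum_{p=r}^{r'+1}\omega_p\;F_r\wedge\dots\wedge F_{p-1}\wedge K_p\wedge\dots\wedge K_{r'},
\end{equation}
where $\omega_{r'+1}=1$ and $\omega_p=(x_s-v_p)\prod_{i=p+1}^{r'}(\beta_{i-1}-v_i)$ for $p\le r'$.

Define new data $(\lambda^p,b^p,v^p)$ by replacing $(\lambda_i,b_i,v_i)$ with
\[
(c,\,s-1,\,y_{s-1})\ \text{ for } r\le i<p,\qquad (c-1,\,s,\,\alpha_{c-1})\ \text{ for } p\le i\le r'.
\]
By the choice of the block, $\lambda^p\supseteq\mu$ is a cylindric partition and $b^p$ is a flag. By \eqref{r1} and \eqref{r2}, the rows in the $p$-th term of \eqref{block} are the rows $R_i$ of the new data. The only possible exception is a row $K_i$ with $c-1=\mu_i$. Such a row vanishes for $j<i$ and equals $1$ at $j=i$, so the difference is immaterial by Lemma~\ref{cuts}(ii). Induction now gives
\[
[q^0]\Det R=\sum_{p=r}^{r'+1}\omega_p\,W(\lambda^p,b^p,v^p).
\]

The left side of \eqref{claim} satisfies the same recursion. In an RPP, the cells $(i,c)$ of the block with entry $s$ are those with $p\le i\le r'$, for a unique $p$. Their weights multiply to $\omega_p$, since $b_{r-1}<s$. Deleting them is a bijection onto the RPPs for $(\lambda^p,b^p)$. No remaining cell lies directly below a deleted one, since $\lambda_{r'+1}<c$. A remaining cell with entry $s$ directly to the left of a deleted one keeps its parameter $\alpha_{c-1}=v^p_i$. So the other weights are preserved, and \eqref{claim} follows.

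\subsection{Zero shift}
Let $d=0$. We may take $a_i=0$ and $b_i=N\ge0$, and we use induction on $N$. The case $N=0$ follows from Lemma~\ref{cuts} and \eqref{zero}, as above. Let $N\ge1$, and put $x=x_N$, $y=y_N$ and $\gamma=(z-y)/(z-x)$.

For a sequence $\varphi=(\varphi_i)_{i\in\Z}$ of rational functions with $\varphi_{i+k}=\varphi_i/Q$, set
\[
\Phi(\varphi)=\prod_{s=1}^{N-1}\big(1-qQ(x_s)\big)\cdot\Det\big([\varphi_i]_{N-1}(j)\big)_{i,j\in\Z},
\qquad \Phi_0=[q^0]\Phi.
\]
For $\rho\supseteq\mu$, the induction hypothesis says that $\Phi_0\big((f_{i,\rho_i})_i\big)$ is the generating function for $\rho/\mu$ with entries at most $N-1$. Let $\wt(\lambda/\rho)$ be the weight of the filling of $\lambda/\rho$ with all entries $N$. It suffices to prove
\begin{equation}\label{branch}
[q^0]\,\big(1-qQ(x)\big)\,\Phi\big((\gamma f_{i,\lambda_i})_i\big)=\sum_{\mu\subseteq\rho\subseteq\lambda}\wt(\lambda/\rho)\,\Phi_0\big((f_{i,\rho_i})_i\big).
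\end{equation}

For a cylindric partition $\nu$ and a $k$-periodic set $L\subseteq\Z$, define the sequence
\[
\varphi^{\nu,L}_i=\begin{cases}f_{i,\nu_i}&\text{if } i\notin L,\\ f_{i+1,\nu_i+1}&\text{if } i\in L.\end{cases}
\]

\begin{lemma}[Removing the rim]\label{rim}
We have
\[
\big(1-qQ(x)\big)\,\Phi\big((\gamma f_{i,\lambda_i})_i\big)=\sum_\nu\wt(\lambda/\nu)\,\Phi(\varphi^{\nu,L(\nu)}).
\]
The sum is over cylindric partitions with $\lambda_{i+1}-1\le\nu_i\le\lambda_i$, and $L(\nu)=\{i:\nu_i=\lambda_{i+1}-1\}$.
\end{lemma}

\begin{proof}
Put
\[
\pi(c,c')=\prod_{c<j<c'}(x-\alpha_j),\qquad \pi_i=\pi(\lambda_{i+1}-1,\lambda_i),\qquad \xi_i=(x-\beta_i)\pi_i.
\]
Then $\xi_1\cdots\xi_k=Q(x)$. The recurrences for $f_{i,c}$ give
\[
\frac{f_{i,\lambda_i}}{z-x}=\sum_{c=\lambda_{i+1}}^{\lambda_i-1}\pi(c,\lambda_i)f_{i,c}+\pi_if_{i+1,\lambda_{i+1}}+\xi_i\frac{f_{i+1,\lambda_{i+1}}}{z-x}.
\]
Since $\gamma=1+(x-y)/(z-x)$, it follows that
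\begin{equation}\label{cyclic}
\gamma f_{i,\lambda_i}-\xi_i\gamma f_{i+1,\lambda_{i+1}}
=f_{i,\lambda_i}+(x-y)\sum_{c=\lambda_{i+1}}^{\lambda_i-1}\pi(c,\lambda_i)f_{i,c}+(\beta_i-y)\pi_if_{i+1,\lambda_{i+1}}.
\end{equation}
In the $k\times k$ matrix of \eqref{det}, the row attached to the index $k+1$ is $q$ times the first row. So subtracting $\xi_i$ times row $i+1$ from row $i$, for all $i$ simultaneously, multiplies the determinant by $1-q\xi_1\cdots\xi_k$. The left side of the lemma is therefore $\Phi$ of the sequence \eqref{cyclic}.

Expand by multilinearity. If the term $f_{i,c}$ is chosen in row $i$, set $\nu_i=c$. If the last term is chosen, set $\nu_i=\lambda_{i+1}-1$ and put $i$ in $L$. The sequence $\nu$ fails to be weakly decreasing exactly when some $i\in L$ has $\nu_{i+1}=\lambda_{i+1}$. In that case rows $i$ and $i+1$ are equal, and the term vanishes.

In any other term, a nonempty row $i$ of $\lambda/\nu$ contributes $\pi(\nu_i,\lambda_i)$ times one further factor. This factor is $\beta_i-y$ if $i\in L$, and $x-y$ otherwise. In $\wt(\lambda/\nu)$ the same row contributes $\pi(\nu_i,\lambda_i)$ times $\beta_{i-1}-y$ if $i-1\in L$, and times $x-y$ otherwise. All rows in $L$ and in $L+1$ are nonempty, so the two products agree.
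\end{proof}

\begin{lemma}[Removing the interior]\label{interior}
For all $\nu$ and $L$,
\[
\Phi_0(\varphi^{\nu,L})=\sum_\rho\ \prod_{(i,c)\in\nu/\rho}(\beta_i-\alpha_c)\cdot\Phi_0\big((f_{i,\rho_i})_i\big),
\]
summed over cylindric partitions $\mu\subseteq\rho\subseteq\nu$ with $\rho_i=\nu_i$ for $i\notin L$.
\end{lemma}

\begin{proof}
Since $\deg\varphi_i^{\nu,L}=\nu_i-i$, both sides vanish if $\nu\not\supseteq\mu$, by Lemma~\ref{cuts}(i). The case $L=\varnothing$ is trivial. Otherwise we use induction on $|L\cap[1,k]|+\sum_{i=1}^k(\nu_i-\mu_i)$. Choose $i\in L$ such that $i+1\notin L$ or $\nu_i>\nu_{i+1}$. This is possible even for $L=\Z$, since $m>0$. In row $i$, use
\[
f_{i+1,\nu_i+1}=f_{i,\nu_i}+(\beta_i-\alpha_{\nu_i})f_{i+1,\nu_i}.
\]
The first term removes the class of $i$ from $L$, and accounts for the $\rho$ with $\rho_i=\nu_i$. If $\nu_i>\nu_{i+1}$, the second term removes the corner $(i,\nu_i)$ from $\nu$, and accounts for the $\rho$ with $\rho_i<\nu_i$. If $\nu_i=\nu_{i+1}$, then $i+1\notin L$ and there are no such $\rho$. In this case the second term vanishes, because rows $i$ and $i+1$ are proportional.
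\end{proof}

Combine the two lemmas. Each $\rho$ with $\mu\subseteq\rho\subseteq\lambda$ occurs exactly once, namely for $\nu_i=\max(\rho_i,\lambda_{i+1}-1)$. It remains to check that
\[
\wt(\lambda/\rho)=\wt(\lambda/\nu)\prod_{(i,c)\in\nu/\rho}(\beta_i-\alpha_c),
\]
and for this we use Lemma~\ref{levels}. Rows $i,i+1$ of $\lambda/\rho$ share a column if and only if $\rho_i<\lambda_{i+1}$. Columns $c,c+1$ share a row if and only if $\rho_i<c$ for $i=\lambda'_{c+1}$, and for this $i$ we have $\lambda_{i+1}\le c$. Neither condition changes when $\rho$ is replaced by $\nu$. The top left cells of the $2\times2$ squares in $\lambda/\rho$ are exactly the cells of $\nu/\rho$, while $\lambda/\nu$ contains no such square. Hence the powers of $x-y$ also agree. This proves \eqref{branch} and Theorem~\ref{refined}.\qed

\subsection{Final step: transposition}
\emph{Column flags} are weakly increasing sequences $a,b$ with $a_{c+m}=a_c+d$ and $b_{c+m}=b_c+d$. Let $\bar g^{a,b}_{\lambda/\mu}=\sum_T\wt(T)$, summed over the RPPs with $T(i-k,c+m)=T(i,c)+d$ and $a_c<T(i,c)\le b_c$. The entries now shift in the opposite direction.

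\begin{theorem}\label{column}
We have $\bar g^{a,b}_{\lambda/\mu}=[q^0]\,\bar C(q)\Det E$, where $E$ is the $m$-periodic matrix
\[
E_{ij}=e_{\lambda'_i-i-\mu'_j+j}\big[Z_{(a_j,b_i]}+B_{\lambda'_i-1}-B_{\mu'_j}-A_{i-1}+A_{j-1}\big].
\]
Here $\bar C(q)=\prod_{a_1<s\le b_1}(1-(-1)^nqQ(y_s))$ if $d=0$, and $\bar C(q)=1$ if $d>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{levels}, the weight is unchanged if we transpose $T$ and replace the values $(x,y,\alpha,\beta)$ by $(-y,-x,-\beta,-\alpha)$. Apply Theorem~\ref{refined} to $\lambda'/\mu'$ with these values. The substitution turns the entries $H_{ij}$ into $E_{ij}$, and $Q(x_s)$ into $(-1)^nQ(y_s)$.
\end{proof}

To obtain Theorem~\ref{main}, take $d=0$, $y=\alpha=0$, $\beta=\bt$, $a=0$ and $b=N$. Then $Q(0)=0$, so $\bar C=1$. Expanding by rows gives
\[
g_{\lambda/\mu}(\bt;x_1,\dots,x_N)=\sum_{\kappa_1+\dots+\kappa_m=0}\det\big[E_{i-m\kappa_i,\,j}\big]_{1\le i,j\le m}.
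\]
We have $\lambda'_{i-m\kappa}=\lambda'_i+k\kappa$. So the entries are those of Theorem~\ref{main}, except possibly for entries $E_{ij}$ with $\lambda'_i\le\mu'_j$ and $i<j$. These never contribute, under either convention. Indeed, if $w(i)=j$ and $\fl(w)=0$, then \eqref{flux} gives an $i'$ with $j':=w(i')\le i<i'$. Then $\lambda'_{i'}\le\lambda'_i\le\mu'_j\le\mu'_{j'}$, so the entry at $(i',j')$ has negative index and vanishes. Letting $N\to\infty$ completes the proof.\qed

\section{The dual formula}

The same specialization of Theorem~\ref{refined} expresses $g_{\lambda/\mu}$ through complete symmetric functions. Put $X=x_1+x_2+\cdots$, and let $B_i$ be formed from $\beta=\bt$.

\begin{corollary}
For every cylindric skew shape,
\[
g_{\lambda/\mu}(\bt;\bx)=[q^0]\prod_{s\ge1}\Big(1-q\,x_s^m\prod_{i=1}^k(x_s-t_i)\Big)\,
\Det\Big(h_{\lambda_i-i-\mu_j+j}[X+B_{i-1}-B_{j-1}]\Big)_{i,j\in\Z}.
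\]
\end{corollary}

For planar shapes this is the formula of \cite{Kim2,MS}, and of \cite{AY,Iwao} when $\bt=\mathbf 1$.

\begin{remark}
The product cannot be omitted. For the shape of Example~\ref{crown} and one variable $x$, the determinant is $-q^{-1}+\big((t_1+t_2)x^3-x^4\big)+O(q)$. After multiplication by $1-qx^2(x-t_1)(x-t_2)$, its constant term becomes the correct value $t_1t_2x^2$.
\end{remark}

\section{Ribbon formula}

Ribbon formulas originate with Hamel and Goulden \cite{HG}. For planar dual Grothendieck polynomials they are due to Adilzhan and Yeliussizov \cite{AdY1,AdY2}. We describe the decompositions by cutting strips as in \cite{CYY}, and argue by linear algebra, in the spirit of \cite{KY}.

Keep the setting of Theorem~\ref{refined}, with $\mu\subseteq\lambda$. Let $D_p$ be the number of cells of $\lambda/\mu\subset\Z^2$ of content $c-i=p$, and put $\delta=D_1$. The sets $I=\{\lambda_i-i\}$ and $J=\{\mu_j-j\}$ are $n$-periodic, and
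\[
D_{p+1}-D_p=1_J(p)-1_I(p).
\]

Let $S\subseteq\Z$ be any $n$-periodic set, with $\sigma$ residues. Join each cell of content $p$ to its upper neighbor if $p\in S$, and to its right neighbor otherwise. This cuts $\lambda/\mu$ into ribbons, some of which may close up around the cylinder. Allowing empty ribbons, the others have contents in intervals $(p',p]$, where $p$ and $p'$ run respectively through
\[
I^S=(I\setminus S)\cup(S\setminus J),\qquad J^S=(J\setminus S)\cup(S\setminus I).
\]

For $p,p'\in\Z$, let $i$ be maximal with $\lambda_i-i\ge p$, and let $j$ be minimal with $\mu_j-j\le p'$. Put
\[
M_{p,p'}=h_{p-p'}\big[Z_{(a_j,b_i]}+B_{i-1}-B_{j-1}-A_{p+i-1}+A_{p'+j}\big].
\]
The matrix $M$ is $n$-periodic and lower unitriangular, and $M_{\lambda_i-i,\,\mu_j-j}=H_{ij}$. For $p>p'$, let $p_1>\dots>p_r$ be the elements of $S$ strictly between them, and set $p_0=p$, $p_{r+1}=p'$. Define the \emph{ribbon function}
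\[
R_{p,p'}=\det\big[M_{p_{u-1},\,p_v}\big]_{1\le u,v\le r+1}.
\]
Set $R_{p,p}=1$, and $R_{p,p'}=0$ for $p<p'$. Thus $R_{p,p'}$ is the Jacobi--Trudi determinant of the part $(p',p]$ of the cutting strip, with alphabets read from the boundary of $\lambda/\mu$. For $d=0$ and $\alpha=\beta=y=0$, it is the ordinary ribbon Schur polynomial.

For an $n$-periodic lower triangular matrix $Y$, put $Y(q)=\big[\sum_{\kappa\ge0}q^\kappa Y_{p+\kappa n,p'}\big]_{1\le p,p'\le n}$. The map $Y\mapsto Y(q)$ respects sums and products. Let $Y(q)_{I,J}$ be the minor with rows $I\cap[1,n]$ and columns $J\cap[1,n]$, both in increasing order. Sums over $p$ below are restricted to $[1,n]$.

\begin{theorem}\label{ribbon}
For every $n$-periodic set $S$,
\[
g^{a,b}_{\lambda/\mu}=(-1)^\varepsilon\,[q^\delta]\;C(q)\;M(q)_{S,S}\;R\big((-1)^\sigma q\big)_{I^S,J^S},
\]
where
\[
\varepsilon=\delta(k-1)+\sum_{p\in S\cap(I\triangle J)}\big(\delta+\min(D_p,D_{p+1})\big).
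\]
\end{theorem}

If $\delta=0$, the right side is the single ribbon determinant $(-1)^\varepsilon R(0)_{I^S,J^S}$, as in the plane.

\begin{proof}
The indices $i$ with $\lambda_i-i\in[1,n]$ form an interval of length $k$. It is the translate by $\delta$ of the interval of $j$ with $\mu_j-j\in[1,n]$. Advancing the rows in \eqref{det} by one step multiplies the determinant by $(-1)^{k-1}q$. Hence
\begin{equation}\label{window}
M(q)_{I,J}=\big((-1)^{k-1}q\big)^\delta\Det H.
\end{equation}

Let $\Pi$ be the diagonal projection onto $S$, and put
\[
V=1+(M-1)\Pi,\qquad P=1+V^{-1}(M-1)(1-2\Pi).
\]
The determinant defining $R_{p,p'}$ is a Hessenberg determinant. It equals the sum of $(-1)^{r-l}M_{p,s_1}M_{s_1,s_2}\cdots M_{s_l,p'}$ over all chains $p>s_1>\dots>s_l>p'$ with $s_1,\dots,s_l\in S$. Expanding $V^{-1}$ as a geometric series, we get $P_{p,p'}=(-1)^{|S\cap[p',p)|}R_{p,p'}$. So $P(q)$ is the conjugate of $R((-1)^\sigma q)$ by the diagonal matrix with entries $(-1)^{|S\cap[1,p)|}$. Since $1_{J^S}-1_{I^S}=1_J-1_I$, it follows that
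\begin{equation}\label{conj}
P(q)_{I^S,J^S}=(-1)^{\sum_{p\in S}(D_{p+1}-\delta)}R\big((-1)^\sigma q\big)_{I^S,J^S}.
\end{equation}

Form the $n\times2n$ matrix whose columns are alternately those of the identity matrix and of $M(q)$. Let $[I,J]_M$ be its maximal minor using the $p$-th identity column for $p\notin I$, and the $p$-th column of $M(q)$ for $p\in J$. Laplace expansion gives
\[
[I,J]_M=(-1)^{\sum_{p\notin I}(D_p-\delta)}M(q)_{I,J}.
\]
The same formula holds for $[I^S,J^S]_P$, with the same numbers $D_p$. Now multiply the $n\times2n$ matrix on the left by $V(q)^{-1}$, and exchange its two $p$-th columns for each $p\in S$. The result is the corresponding matrix for $P$. Since $\det V(q)=M(q)_{S,S}$, we obtain
\[
[I,J]_M=(-1)^{|[1,n]\cap S\cap(J\setminus I)|}\,M(q)_{S,S}\,[I^S,J^S]_P.
\]

It remains to collect the signs. The sets $I$ and $I^S$ differ exactly at the points $p\in S\setminus(I\triangle J)$. There $D_p=D_{p+1}$, so the Laplace sign cancels the sign in \eqref{conj}. A point $p\in S\cap(I\setminus J)$ contributes $D_{p+1}-\delta$ to the exponent. A point $p\in S\cap(J\setminus I)$ contributes $D_{p+1}-\delta+1$. Both are congruent to $\delta+\min(D_p,D_{p+1})$ modulo $2$. Now apply \eqref{window} and Theorem~\ref{refined}.
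\end{proof}

\section{Quantum $K$-theory}

Let $\bt=\mathbf 1$. The stable Grothendieck functions $G_\nu$ are dual to the ordinary $g_\nu$ under the Hall inner product \cite{LP}. The ring $QK(\mathrm{Gr}(k,n))$ has Schubert classes $\cO^\nu$ for $\nu\subseteq(m^k)$. Each cylindric partition $\lambda$ is the translate by $(e,e)$ of the periodic extension of a unique such $\nu$, and one writes $\cO^\lambda=q^e\cO^\nu$.

We use the Pieri rule of Buch and Mihalcea \cite{BM}, in the form of \cite[Sec.~5]{BCP}. For $1\le i\le m$,
\begin{equation}\label{pieri}
\cO^i\star\cO^\mu=\sum_\lambda(-1)^{|\theta|-i}\binom{r(\theta)-1}{|\theta|-i}\cO^\lambda.
\end{equation}
The sum is over $\lambda$ for which $\theta=\lambda/\mu$ is a nonempty horizontal strip. Its size $|\theta|$ and its number $r(\theta)$ of nonempty rows are counted modulo $\tau$. Lenart's rule \cite{Len} for $G_iG_\mu$ is the same formula with ordinary partitions.

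The next result is an analogue of Postnikov's theorem \cite{Pos}; compare \cite{GKM}. With Theorem~\ref{main}, it expresses each structure constant as the pairing of $G_\nu$ with a sum of determinants.

\begin{theorem}\label{qk}
For $\nu\subseteq(m^k)$, the coefficient of $g_\nu$ in $g_{\lambda/\mu}(\mathbf 1;\bx)$ equals the coefficient of $\cO^\lambda$ in $\cO^\nu\star\cO^\mu$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $g_{\lambda/\mu}$ is a symmetric function. So each symmetric power series $f$ defines an operator $U_f\cO^\mu=\sum_\lambda\langle f,g_{\lambda/\mu}\rangle\cO^\lambda$. Splitting an RPP into its small and large entries shows that $g_{\lambda/\mu}$ has coproduct $\sum_\rho g_{\lambda/\rho}\otimes g_{\rho/\mu}$. Hence $f\mapsto U_f$ is multiplicative.

Put $h(x)=\sum_rh_rx^r$. The coefficient of $\cO^\lambda$ in $U_{h(x)}\cO^\mu$ is $x^{c(\theta)}$, where $c(\theta)$ is the number of nonempty columns of $\theta=\lambda/\mu$. So $U_{h(1)}^{-1}$ is M\"obius inversion. The coefficient of $\cO^\lambda$ in $U_{h(1)}^{-1}U_{h(x)}\cO^\mu$ is therefore the sum of $(-1)^{|\eta|}x^{c(\theta\setminus\eta)}$ over the sets $\eta$ of outer corners of $\theta$. If $\theta$ is not a horizontal strip, some corner lies in a column of length at least two, and the sum is $0$. Otherwise the sum is $x^{|\theta|-r(\theta)}(x-1)^{r(\theta)}$. Now
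\[
G_i=\sum_{j\ge0}(-1)^js_{(i,1^j)}=h(1)^{-1}\sum_{j\ge i}h_j.
\]
Adding the coefficients of $x^j$ for $j\ge i$ gives the coefficient in \eqref{pieri}. Thus $U_{G_i}$ is multiplication by $\cO^i$. Also $U_{G_\rho}=0$ when $\rho_1>m$. This holds because $g_{\lambda/\mu}$ has degree at most $m$ in each variable, while $G_\rho$ involves only Schur functions of shapes containing $\rho$.

By Lenart's rule, $G_{\nu_1}\cdots G_{\nu_k}=G_\nu+\sum_\rho c_\rho G_\rho$. Here each $\rho$ has at most $k$ parts, and either $|\rho|>|\nu|$, or $|\rho|=|\nu|$ and $\rho$ strictly dominates $\nu$. A cylindric horizontal strip added to a partition in $(m^k)$ with fewer than $k$ parts stays inside $(m^k)$. So \eqref{pieri} gives
\[
\cO^{\nu_1}\star\dots\star\cO^{\nu_k}=\cO^\nu+\sum_{\rho_1\le m}c_\rho\cO^\rho,
\]
with the same coefficients. Downward induction on $\nu$ shows that $U_{G_\nu}$ is multiplication by $\cO^\nu$.
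\end{proof}

\begin{remark}
Our flags are weakly increasing. In the plane, for $\alpha=y=0$, Kim \cite{Kim2} also allows column flags which decrease by one from a column to the next. We have not treated this on the cylinder. We also have no cylindric analogue of the sign-reversing involution of \cite{AY}.
\end{remark}

\end{document}
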